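\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=468pt,textheight=622pt,centering]{geometry}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\nne}{ne}
\DeclareMathOperator{\sh}{sh}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mk}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Forked Matrices and Fishburn Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'inek has proved two equidistribution theorems for the statistics of
interval orders that arise from Fishburn triples. The harder one states that the
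number of weak north-east extreme cells and the weight of the last column have
symmetric joint distribution on Fishburn matrices. Its known proofs use
generating functions or long recursive bijections on ascent sequences.

We prove both theorems by short explicit involutions. For the first, we write
each column of the matrix as a word and reverse it. For the second, we introduce
\emph{forked matrices}, in which the two statistics become the weights of the
last two columns, and we exchange these columns.
\end{abstract}

\section{Introduction}

The Fishburn numbers $1,1,2,5,15,53,\dotsc$ count unlabeled interval orders,
Fishburn matrices~\cite{Fishburn} and ascent sequences~\cite{BMCDK}. Each of
these families has subfamilies counted by the Catalan numbers. Building on the
Catalan pairs of Disanto, Ferrari, Pinzani and Rinaldi~\cite{DFPR},
Jel\'inek~\cite{Jelinek} used relational structures called Fishburn triples to
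carry statistics of Dyck paths over to interval orders. His two main theorems,
restated below as Theorems~\ref{thm-1} and~\ref{thm-2}, show that some classical
symmetries survive this passage.

Both proofs in~\cite{Jelinek} build a Fishburn matrix by repeatedly extending a
0--1 matrix and then inflating its entries. The first theorem comes from an
involution defined along this construction. The second comes from solving a
functional equation for a three-variable generating function, and Jel\'inek
asked for a bijective proof.

Later work has approached the second theorem through ascent sequences. A
bijection of Chen, Yan and Zhou~\cite{CYZ} makes it equivalent to the symmetry
between the number of zeros and the number of right-to-left minima of such a
sequence. This symmetry follows from a generating function of Fu, Jin, Lin, Yan
and Zhou~\cite{FJLYZ}, combined with a bijection $\Upsilon$ from the same paper.
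Jin and Schlosser~\cite{JS} proved it bijectively, by composing $\Upsilon$ with
a map defined recursively from two decompositions of ascent sequences. Their
proof tracks further statistics, which we do not consider, but it requires an
extensive case analysis.

The purpose of this paper is to prove both theorems directly on matrices. For
the first theorem, the involution is Jel\'inek's own; we only describe it in a
single step, without extensions or inflations. The new argument concerns the
second theorem. By the first, we may count the rows that end on the diagonal
instead of the north-east extreme cells. We then record these rows in an
additional column, and the resulting matrices turn out to be closed under
exchanging their last two columns. No generating function or ascent sequence is
needed.

We fix our terminology in Subsection~\ref{ssec-matrices}. In
Section~\ref{sec-triples}, we define the statistics, state the two theorems and
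prove them. In Section~\ref{sec-remarks}, we show that Jel\'inek's generating
function is an easy by-product of the proof.

\subsection{Interval orders and Fishburn matrices}\label{ssec-matrices}

An \emph{interval order} is a finite strict partial order whose elements can be
represented by closed real intervals, with $x$ below $y$ exactly when the
interval of $x$ lies entirely to the left of that of~$y$. We write $\F_n$ for
the set of interval orders on $n$ elements, up to isomorphism. For any relation
$Q$, we write $\max(Q)$ for the number of its \emph{maximal} elements, that is,
of the elements $x$ for which no $y$ satisfies $xQy$.

All our matrices have nonnegative integer entries, and their rows are numbered
from the top. The \emph{weight} of a column or of a matrix is the sum of its
entries. We write $|M|$ for the weight of $M$, and $\lc(M)$ for the weight of
its last column. A \emph{Fishburn matrix} is an upper-triangular square matrix
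with no zero row and no zero column. The following classical correspondence is
the only result we quote, and it serves only to define the statistics.

\begin{fact}[Fishburn~\cite{Fishburn}]\label{fac-fishburn}
Given a Fishburn matrix $M$, place $M_{i,j}$ elements in each cell $(i,j)$, and
let $xRy$ hold if the column index of $x$ is smaller than the row index of~$y$.
The map $M\mapsto R$ is a bijection from the Fishburn matrices of weight $n$
to~$\F_n$.
\end{fact}

Let $c=(i,j)$ and $c'=(i',j')$ be distinct cells on or above the diagonal. We
say that $c'$ is
\begin{itemize}
\item \emph{weakly NE} of $c$ if $i'\le i$ and $j\le j'$, and \emph{strictly NE}
of $c$ if $i'<i$ and $j<j'$;
\item \emph{weakly SE} of $c$ if $i\le i'\le j\le j'$, and \emph{strictly SE} of
$c$ if $i<i'\le j<j'$.
\end{itemize}
The condition $i'\le j$ expresses that the elements of the two cells are
incomparable in~$R$. A nonzero cell is a \emph{wNE-cell} if no nonzero cell is
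weakly NE of it, and an \emph{sNE-cell} if no nonzero cell is strictly NE of it.
We define \emph{wSE-cells} and \emph{sSE-cells} in the same way. The number of
wNE-cells of $M$ is denoted by $\nne(M)$.

\section{Fishburn triples}\label{sec-triples}

Each interval order has two associated Fishburn triples, which we define as
in~\cite{Jelinek}.

\begin{definition}
Let $R$ be an interval order with Fishburn matrix $M$, and let $c_x$ be the cell
containing the element~$x$. The \emph{F1-triple} $(T_1,S_1,R)$ and the
\emph{F2-triple} $(T_2,S_2,R)$ are given as follows. If $c_x\ne c_y$, then
\begin{align*}
xS_1y&\iff c_y\text{ is weakly NE of }c_x, &
xT_1y&\iff c_y\text{ is strictly SE of }c_x,\\
xS_2y&\iff c_y\text{ is strictly NE of }c_x, &
xT_2y&\iff c_y\text{ is weakly SE of }c_x.
\end{align*}
On the elements of a single cell, $S_1$ and $T_2$ are linear orders, while $S_2$
and $T_1$ are empty.
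\end{definition}

A wNE-cell thus contains exactly one $S_1$-maximal element, and the other cells
contain none. All the elements of an sNE-cell are $S_2$-maximal, and no other
elements are. The same reasoning applies to $T_2$ and $T_1$. Finally, since the
last row of $M$ is nonzero, the $R$-maximal elements are those of the last
column. We have obtained the following dictionary.

\begin{observation}\label{obs-dict}
The statistics $\max(S_1)$ and $\max(T_2)$ count the wNE-cells and the wSE-cells
of $M$, respectively. The statistics $\max(S_2)$ and $\max(T_1)$ are the total
weights of the sNE-cells and of the sSE-cells, respectively. Moreover,
$\max(R)=\lc(M)$.
\end{observation}

We can now state the two main theorems of~\cite{Jelinek}. In both, a prime marks
the relations that belong to the image $R'$ of~$R$.

\begin{theorem}\label{thm-1}
For every $n\ge0$, there is an involution $\phi\colon R\mapsto R'$ on $\F_n$
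such that
\[
\max(S_1)=\max(T_2'),\qquad \max(S_2)=\max(T_1'),\qquad \max(R)=\max(R').
\]
Being an involution, it also satisfies $\max(T_2)=\max(S_1')$ and
$\max(T_1)=\max(S_2')$.
\end{theorem}

\begin{theorem}\label{thm-2}
For every $n\ge0$, the statistics $\max(S_1)$ and $\max(R)$ have symmetric joint
distribution on~$\F_n$. In fact, there is an involution
$\theta\colon R\mapsto R'$ on $\F_n$ with $\max(S_1)=\max(R')$ and
$\max(R)=\max(S_1')$.
\end{theorem}

\subsection{Proofs}

Both theorems are trivial for $n=0$. From now on, we work with nonempty Fishburn
matrices, and we read the statistics from Observation~\ref{obs-dict}.

\subsubsection{Proof of Theorem~\ref{thm-1}}

Let $M$ be a $k$-by-$k$ Fishburn matrix, and \emph{mark} the rightmost nonzero
entry of each row. Row $i$ is \emph{open at column $j$} if $i\le j$ and the
marked entry of row $i$ lies in column $j$ or further to the right. Let $w_j$ be
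the word obtained by reading column $j$ downwards in the open rows only, keeping
the marks. It contains all the nonzero entries of that column. We call
$(w_1,\dotsc,w_k)$ the \emph{code} of $M$; see Figure~\ref{fig-phi}.

\begin{lemma}\label{lem-code}
Taking the code is a bijection from the $k$-by-$k$ Fishburn matrices to the
sequences $(w_1,\dotsc,w_k)$ of words over
$\{0,1,2,\dotsc\}\cup\{\mk1,\mk2,\dotsc\}$ such that
\begin{itemize}
\item[(a)] every word has a nonzero letter,
\item[(b)] $w_1$ has length $1$, and for $j<k$, the length of $w_{j+1}$ is one
more than the number of unmarked letters of $w_j$, and
\item[(c)] all the letters of $w_k$ are marked.
\end{itemize}
\end{lemma}
\begin{proof}
Only row $1$ is open at column $1$. The rows open at column $j+1$ are the rows
of the unmarked letters of $w_j$, together with row $j+1$. Hence a code
satisfies (b), and it clearly satisfies (a) and~(c).

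Conversely, given a sequence satisfying (a)--(c), the same rule dictates the
rows in which the letters of $w_1,w_2,\dotsc$ must be written, and (b)
guarantees that they fit. All the other entries must be zero. The resulting
matrix is upper-triangular, and by (a) it has no zero column. Row $i$ receives
letters in columns $i,i+1,\dotsc$ until it receives a marked one, which must
happen by (c). This letter is the rightmost nonzero entry of the row. The matrix
is therefore a Fishburn matrix with the given code.
\end{proof}

A row with index at most $j$ has a nonzero entry in column $j$ or later exactly
when it contributes a letter to~$w_j$. It has a nonzero entry strictly after
column $j$ exactly when it contributes an unmarked letter. Given a nonzero cell
$(i,j)$, apply this to row $i$ and to the rows above it (for NE), or to rows
$i,\dotsc,j$ (for SE). We get the following.

\begin{observation}\label{obs-read}
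A nonzero letter of $w_j$ comes from
\begin{itemize}
\item a wNE-cell if and only if it is marked and is the first letter of $w_j$,
\item a wSE-cell if and only if it is marked and is the last letter of $w_j$,
\item an sNE-cell if and only if all the letters before it in $w_j$ are marked,
\item an sSE-cell if and only if all the letters after it in $w_j$ are marked.
\end{itemize}
\end{observation}

Conditions (a)--(c) do not depend on the order of the letters within a word. We
may therefore define $\phi(M)$ as the matrix whose code is obtained by reversing
each word in the code of~$M$. The map $\phi$ is an involution, and it preserves
the weight of each column. By Observation~\ref{obs-read}, it exchanges wNE-cells
with wSE-cells and sNE-cells with sSE-cells, without changing their entries.
This proves Theorem~\ref{thm-1}.\qed

\begin{figure}[ht]
\[
\begin{array}{ccc}
\begin{pmatrix}
1&\mk1&0&0&0\\ &0&0&\mk2&0\\ &&\mk1&0&0\\ &&&0&\mk1\\ &&&&\mk1
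\end{pmatrix}
&\overset{\phi}{\longleftrightarrow}&
\begin{pmatrix}
1&0&\mk1&0&0\\ &\mk1&0&0&0\\ &&0&0&\mk1\\ &&&\mk2&0\\ &&&&\mk1
\end{pmatrix}\\[32pt]
(1,\ \mk1\,0,\ 0\,\mk1,\ \mk2\,0,\ \mk1\,\mk1)&&
(1,\ 0\,\mk1,\ \mk1\,0,\ 0\,\mk2,\ \mk1\,\mk1)
\end{array}
\]
\caption{Two Fishburn matrices exchanged by $\phi$, and their codes. The left
matrix has three wNE-cells. The right one has three wSE-cells, in rows 2, 4
and~5.}\label{fig-phi}
\end{figure}

\subsubsection{Proof of Theorem~\ref{thm-2}}

Call a row of a Fishburn matrix \emph{short} if its only nonzero entry is on the
diagonal, and let $\sh(M)$ be the number of short rows. The last row is always
short. The last letter of $w_j$ lies in row $j$, so it is marked exactly when
that row is short. Thus $\sh(M)$ is the number of wSE-cells of $M$, and $\phi$
exchanges $\nne$ with $\sh$ while preserving $\lc$. It remains to exchange $\sh$
with~$\lc$.

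\begin{definition}
A \emph{forked matrix} is an $m$-by-$(m+1)$ matrix $N$, for some $m\ge1$, such
that
\begin{itemize}
\item $N_{i,j}=0$ for $i>j$, and $N$ has no zero column,
\item in each row $i<m$, there is a nonzero entry in some column $j>i$, and
\item both $N_{m,m}$ and $N_{m,m+1}$ are nonzero.
\end{itemize}
\end{definition}

Note that the last two columns play the same role in this definition.

\begin{lemma}\label{lem-fork}
There is a bijection $M\mapsto N$ from the Fishburn matrices of weight $n\ge1$
to the forked matrices of weight $n+1$, such that the last two columns of $N$
have weights $\lc(M)$ and $\sh(M)$, in this order.
\end{lemma}
\begin{proof}
Call an index $i$ of a Fishburn matrix \emph{isolated} if it is not the last
index, row $i$ is short, and column $i$ has weight~$1$. In this case, a $1$ in
cell $(i,i)$ is the only nonzero entry in row $i$ and column~$i$. We proceed in
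two steps, shown in Figure~\ref{fig-fork}.

\emph{Step 1.} Delete the rows and columns of all the isolated indices of~$M$.
The surviving rows and columns lose only zeros, so we are left with an
$m$-by-$m$ Fishburn matrix $A$ with no isolated index. Let $b_i$ be the length
of the run of deleted indices immediately before the $i$-th surviving index, and
let $b=(b_1,\dotsc,b_m)$. We recover $M$ by inserting $b_i$ isolated indices
before each index $i$ of $A$, and we may do this for any such $A$ and any vector
$b$ of $m$ nonnegative integers. So $M\mapsto(A,b)$ is a bijection, and
\[
|M|=|A|+\textstyle\sum_i b_i,\qquad \lc(M)=\lc(A),\qquad
\sh(M)=\sh(A)+\sum_i b_i.
\]

\emph{Step 2.} Append $b$ to $A$ as column $m+1$. In each short row $i<m$ of
$A$, move one unit from the diagonal cell to the new column. Add one further
unit to cell $(m,m+1)$, and call the result~$N$. A column that loses a unit had
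weight at least $2$, because $A$ has no isolated index. Every row now has a
nonzero entry to the right of the diagonal, and $N_{m,m}=A_{m,m}>0$. Hence $N$
is forked. Its weight is $|M|+1$, and its last two columns have weights
$\lc(A)=\lc(M)$ and $\sh(A)+\sum_i b_i=\sh(M)$.

To invert Step 2, take any forked matrix $N$ with $m$ rows, and let $I$ be the
set of indices $i<m$ such that $N_{i,j}=0$ whenever $i<j\le m$. For $i\in I$,
the entry $N_{i,m+1}$ must be nonzero; move one unit from there to cell $(i,i)$.
Remove one unit from cell $(m,m+1)$, call the last column $b$, and call the rest
of the matrix~$A$. Then $A$ is a Fishburn matrix whose short rows are indexed by
$I\cup\{m\}$. It has no isolated index, since for $i\in I$, column $i$ was
nonzero and has gained a unit. Neither construction changes an entry above the
diagonal in the first $m$ columns. They therefore act on the same rows, and
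each undoes the other.
\end{proof}

Exchanging the last two columns is an involution on the forked matrices of
weight $n+1$. By Lemma~\ref{lem-fork}, it corresponds to an involution $\psi$ on
the Fishburn matrices of weight $n$ that exchanges $\lc$ with~$\sh$. The
involution $\theta=\phi\circ\psi\circ\phi$ then exchanges $\lc$ with $\nne$,
which proves Theorem~\ref{thm-2}.\qed

\begin{figure}[ht]
\begin{gather*}
\begin{pmatrix}
1&0&1&0&0\\ &1&0&0&0\\ &&0&0&1\\ &&&2&0\\ &&&&1
\end{pmatrix}
\xrightarrow{\text{Step 1}}
\begin{pmatrix}
1&1&0&0\\ &0&0&1\\ &&2&0\\ &&&1
\end{pmatrix},
\begin{pmatrix}0\\1\\0\\0\end{pmatrix}
\xrightarrow{\text{Step 2}}
\begin{pmatrix}
1&1&0&0&0\\ &0&0&1&1\\ &&1&0&1\\ &&&1&1
\end{pmatrix}\\[4pt]
\begin{pmatrix}
1&0&1&0&0\\ &1&0&0&0\\ &&0&0&1\\ &&&1&1\\ &&&&1
\end{pmatrix}
\xrightarrow{\text{Step 1}}
\begin{pmatrix}
1&1&0&0\\ &0&0&1\\ &&1&1\\ &&&1
\end{pmatrix},
\begin{pmatrix}0\\1\\0\\0\end{pmatrix}
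\xrightarrow{\text{Step 2}}
\begin{pmatrix}
1&1&0&0&0\\ &0&0&1&1\\ &&1&1&0\\ &&&1&1
\end{pmatrix}
\end{gather*}
\caption{The bijection of Lemma~\ref{lem-fork}. The two forked matrices differ
by an exchange of their last two columns, so $\psi$ exchanges the two matrices
on the left. These have $(\lc,\sh)=(2,3)$ and $(\lc,\sh)=(3,2)$,
respectively.}\label{fig-fork}
\end{figure}

\section{Further Remarks and Open Problems}\label{sec-remarks}

\paragraph{Codes and extensions.} For $j<k$, replace the zeros, the unmarked
nonzero letters and the marked letters of $w_j$ by $S$, $D$ and $I$,
respectively. The result is the code of the $j$-th extension in the sense
of~\cite{Jelinek}, and this is why our $\phi$ coincides with the involution
given there. The idea of splitting the last column in two is also present in
these extensions, which go back to~\cite{SelfDual}.

\paragraph{The generating function.} Let
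$F(x,y,z)=\sum_M x^{|M|}y^{\lc(M)}z^{\nne(M)}$, where $M$ runs over the nonempty
Fishburn matrices. In~\cite{Jelinek}, Theorem~\ref{thm-2} is deduced from the
formula below. We did not need this formula, but forked matrices give it
quickly.

\begin{proposition}[Jel\'inek~\cite{Jelinek}]
We have
\[
F(x,y,z)=xyz\sum_{n\ge0}\,\prod_{i=0}^{n-1}\bigl(1-(1-xy)(1-xz)(1-x)^i\bigr).
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm-1} and Lemma~\ref{lem-fork}, the series $xF$ counts forked
matrices by their weight and by the weights of their last two columns. Put
$u=1-(1-xy)(1-xz)$, and fix $m$ and the first $m-1$ columns. The pairs
$(N_{i,m},N_{i,m+1})$ can then be chosen independently. For $i<m$, the pair is
either unrestricted or required to differ from $(0,0)$, so it contributes
$1/(1-u)$ or $u/(1-u)$. For $i=m$, it contributes $x^2yz/(1-u)$. Hence
$F=xyz\,H(u)$, where $H$ is a power series in $x$ and~$u$.

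The rightmost nonzero cell of the first row and the topmost nonzero cell of the
last column are always wNE-cells. It follows that $\nne(M)=1$ if and only if the
top-right entry of $M$ is nonzero. Apart from the matrix $(1)$, such matrices
arise bijectively by adding $1$ to the top-right entry of a nonempty Fishburn
matrix; note that the first and last diagonal entries of a Fishburn matrix are
always nonzero. The coefficient of $z$ in $F$ is therefore
$xy\,H(xy)=xy\,(1+F(x,y,1))$. Dividing by $xy$ and writing $v$ for $xy$, we get
\[
H(v)=1+v\,H\bigl(1-(1-v)(1-x)\bigr).
\]
Iteration gives $H(v)=\sum_{n\ge0}\prod_{i=0}^{n-1}(1-(1-v)(1-x)^i)$. It
converges formally, since no factor has a constant term. It remains to put
$v=u$.
\end{proof}

\paragraph{Catalan pairs.} Besides asking for a bijective proof of
Theorem~\ref{thm-2}, Jel\'inek suggested looking for one that extends Deutsch's
involution on Dyck paths~\cite{Deutsch}. Dyck paths correspond to the interval
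orders with $T_1=\emptyset$, and $\theta$ does not preserve this class. For
instance, it maps
\[
\begin{pmatrix}2&0&0\\&2&0\\&&1\end{pmatrix}
\quad\text{to}\quad
\begin{pmatrix}1&1&1\\&0&1\\&&1\end{pmatrix},
\]
where cell $(2,3)$ is strictly SE of cell $(1,2)$. Our argument thus leaves this
stronger request unanswered.

\begin{problem}
Can $\theta$ be modified so that it preserves the class of interval orders with
$T_1=\emptyset$, while remaining as simple to describe?
\end{problem}

\end{document}
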